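# Global regularity for the Navier–Stokes equations in a curved thin domain up to the critical size of the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes equations with Navier's slip condition in a domain of thickness of order $\varepsilon$ around a closed surface. For every $2\le p<\infty$ we prove global regularity for data of size $c\,\varepsilon^{3/p-2}$ in $W^{1,p}$, with a bound that is linear in the data and uniform in time. No separate condition on the average of the data is needed, and the friction coefficients need only be bounded. The admissible amplitude of smooth data rises from $\varepsilon^{-1/2}$, in Miura's theorem, to $\varepsilon^{-2+\eta}$ for any $\eta>0$. For the forced problem the exponent $3/p-2$ is optimal.

## 1. Introduction

Let $\Gamma\subset\mathbb R^3$ be a closed, connected, oriented $C^5$ surface with unit normal $n$. Let $g_0,g_1\in C^4(\Gamma)$ satisfy $g:=g_1-g_0>0$, and put
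$$\Omega_\varepsilon=\{y+\tau n(y): y\in\Gamma,\ \varepsilon g_0(y)<\tau<\varepsilon g_1(y)\}.$$
The boundary has components $\Gamma^i_\varepsilon=\{\tau=\varepsilon g_i\}$, $i=0,1$, and outer normal $n_\varepsilon$. We study
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=f,\quad \operatorname{div}u=0,\quad u(0)=u_0 &&\text{in }\Omega_\varepsilon,\\
&u\cdot n_\varepsilon=0,\quad 2\nu[\mathbb D(u)n_\varepsilon]_{\tan}+\gamma^iu=0&&\text{on }\Gamma_\varepsilon^i .
\end{aligned}\tag{1.1}
$$
Here $\mathbb D(u)$ is the symmetric gradient, and the constants $\gamma^i\ge0$ may depend on $\varepsilon$. Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields tangent to the boundary. A *strong solution* on $[0,T]$ is a solution in $C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2_\sigma)$.

If the force does not decay in time, a uniform energy bound requires some coercivity. We use the following condition.

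**(C)** There are $\kappa>0$ independent of $\varepsilon$ and a linear space $\mathcal R\subset L^2_\sigma$ of infinitesimal rigid motions, with $\mathcal R=\{0\}$ unless $\gamma^0=\gamma^1=0$, such that $f(t)\perp\mathcal R$ for a.e. $t$ and
$$a_\varepsilon(v):=2\nu\|\mathbb D(v)\|^2_{L^2(\Omega_\varepsilon)}+\sum_i\gamma^i\|v\|^2_{L^2(\Gamma^i_\varepsilon)}\ge\kappa\|v\|_{L^2(\Omega_\varepsilon)}^2\quad\text{for all } v\in H^1\cap L^2_\sigma\cap\mathcal R^\perp .$$

By [M1, Theorem 2.4] and monotonicity in $\gamma^i$, this inequality holds under each of Miura's conditions (A1)–(A3). These cover friction at least of order $\varepsilon$ on one boundary component, surfaces without Killing fields, and the frictionless spherical shell.

### Previous results

To my knowledge, the best global existence theorem for (1.1) is Miura's [M, Theorem 1.4], published as [M2, Theorem 2.6]. It assumes $\gamma^i\le C\varepsilon$ and one of (A1)–(A3), with $u_0,f(t)\perp\mathcal R$. For solenoidal $f$ it gives a global strong solution when
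$$\|u_0\|^2_{H^1(\Omega_\varepsilon)}+\|f\|^2_{L^\infty_tL^2(\Omega_\varepsilon)}+\|M_\tau u_0\|^2_{L^2(\Gamma)}+\|M_\tau f\|^2_{L^\infty_tH^{-1}(\Gamma)}\le c_0\varepsilon^{-1}.\tag{1.2}$$
Here $M_\tau$ is the tangential part of the average across the layer. The later papers [M3, M4] concern difference estimates for stationary and weak solutions.

The study of thin-domain regularity began with Raugel and Sell [RS]. Miura's theorem extends results of Iftimie, Raugel and Sell [IRS], Hoang [H], and Hoang and Sell [HS], in which the limit surface is flat. Temam and Ziane [TZ] treated the spherical shell with different boundary conditions.

For a flat slab of constant thickness with perfect slip, Iftimie and Raugel [IR, Theorem 1.3 and Remark 1.4] reach the $H^1$ size $\varepsilon^{-1/2}$ with no further condition on the average. For periodic boxes this size is known up to a logarithm [KZ, Z]. In those product geometries, two-dimensional flows are exact solutions. This is generally false in $\Omega_\varepsilon$.

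### New results

For $2\le p<\infty$ define the size of the data by
$$\mathsf M=\|u_0\|_{W^{1,p}(\Omega_\varepsilon)}+\sup_{t\ge0}\|f\|_{L^2(t,t+1;L^p(\Omega_\varepsilon))}+\varepsilon^{\frac1p-\frac12}\|f\|_{L^1(0,\infty;L^2(\Omega_\varepsilon))}.\tag{1.3}$$

**Theorem 1.** *Let $2\le p<\infty$ and $K>0$. There are $\varepsilon_0,c,C>0$, depending only on $\Gamma,g_0,g_1,\nu,p,K$, with the following property. Let $\varepsilon\le\varepsilon_0$, $0\le\gamma^0,\gamma^1\le K$, $u_0\in W^{1,p}\cap L^2_\sigma$, and*
$$\mathsf M\le c\,\varepsilon^{\frac3p-2}.$$
*Then (1.1) has a unique global strong solution, and*
$$\sup_{t\ge0}\|u(t)\|_{W^{1,p}(\Omega_\varepsilon)}\le C\,\mathsf M .$$
*If (C) holds, the last term of (1.3) may be omitted, and $c,C$ then also depend on $\kappa$.*

Since $|\Omega_\varepsilon|\le C\varepsilon$, choosing $p>2/\eta$ gives the following.

**Corollary 2.** *Let $\eta>0$ and $\gamma^i\le K$. For small $\varepsilon$, every $u_0\in L^2_\sigma$ with $\|u_0\|_{W^{1,\infty}}\le\varepsilon^{-2+\eta}$ generates a global strong solution when $f=0$. Under (C), the same holds for every force with $\|f\|_{L^\infty}\le\varepsilon^{-2+\eta}$.*

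Theorem 1 improves Miura's theorem in four ways.

1. **Size.** The case $p=2$ already removes both conditions on averages from (1.2). Consider data of amplitude $\Lambda$ that vary on the scale of $\Gamma$, such as $\Lambda\,\nabla z\times\nabla\psi$ with $\psi$ fixed and $z$ as in §2. Condition (1.2) requires $\Lambda\lesssim\varepsilon^{-1/2}$. Theorem 1 allows $\Lambda\simeq\varepsilon^{-2+2/p}$. For $p>2$, even the Reynolds number $\varepsilon\Lambda/\nu$ based on the thickness may tend to infinity.
2. **Friction.** The condition $\gamma^i=O(\varepsilon)$ becomes $\gamma^i=O(1)$.
3. **Geometry.** For time-integrable forces, no assumption on Killing fields or symmetry is needed. The condition $u_0\perp\mathcal R$ is never needed.
4. **The bound.** For data of unit amplitude we get $\|u(t)\|_{H^1}=O(\varepsilon^{1/2})$, whereas [M2, Theorem 2.7] gives $O(1)$.

The threshold is optimal up to the constant.

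**Theorem 3.** *Let $2\le p<\infty$ and $\eta>0$. There is $C_\eta$ such that, for all small $\varepsilon$ and all $\gamma^i\ge0$, some data with $\mathsf M\le C_\eta\varepsilon^{3/p-2}$ have no global strong solution. One can arrange either that $u_0=0$, or that $f$ contributes at most $\eta\,\varepsilon^{3/p-2}$ to $\mathsf M$.*

Theorem 3 follows by rescaling the recent forced blow-up solution of [O, LR]. Theorem 1 does not depend on that work. We make no optimality claim for $f=0$.

### Method

Let $z$ be a function that is constant on each boundary component. We estimate the potential vorticity $\zeta=\operatorname{curl}u\cdot\nabla z$ of Ertel [E]. Its stretching term involves the velocity only through the cross-layer component $w=u\cdot\nabla z$.

The remaining part of the vorticity becomes a field $\theta$ vanishing on the boundary, after a linear function of $u$ is subtracted. This correction is a known device for Navier's condition; see [MR, H, M].

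For $p\le4$, the size of $\theta$ controls $w$ well enough. For $p>4$ we use that, to leading order, $w$ is driven only by tangential derivatives of $\theta$. We take tangential differences of $\theta$ at scale $\varepsilon$ and place them with $\zeta$ inside one convex functional. They are then dissipated with the weight that the estimate for $\zeta$ requires.

## 2. Uniform inequalities

Rescaling time and velocity, we assume $\nu=1$. Write $\Omega=\Omega_\varepsilon$. We use the normalized measure:
$$\int v:=\frac1\varepsilon\int_\Omega v\,dx,\qquad \|v\|_q:=\Big(\int|v|^q\Big)^{1/q},\qquad\|v\|_{1,q}:=\|v\|_q+\|\nabla v\|_q .$$
Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $\Gamma,g_0,g_1,K$ and the exponents. The parameter $\varepsilon$ is small in terms of the same quantities.

Parametrize $\Omega$ by $\Gamma\times(0,\varepsilon)$ through
$$x=y+(\varepsilon g_0(y)+zg(y))n(y).$$
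As a function of $x$, the coordinate $z$ is bounded in $C^4$ uniformly in $\varepsilon$. Put
$$N=\nabla z,\qquad \Pi=I-|N|^{-2}N\otimes N .$$
Then $|N|\simeq1$. Moreover $N=-|N|n_\varepsilon$ on $\{z=0\}$ and $N=|N|n_\varepsilon$ on $\{z=\varepsilon\}$.

In these coordinates the Euclidean metric has uniformly bounded first derivatives and equals $\mathsf g_*+O(\varepsilon)$, where
$$\mathsf g_*=\mathsf g_\Gamma+g(y)^2dz^2 .$$
This fixed metric on $\Gamma\times\mathbb R$ is invariant under translations and reflections in $z$.

A function on $\Omega$ extends by even or odd reflections to a $2\varepsilon$-periodic function on $\Gamma\times\mathbb R$. The $L^q$ norms of the extension on $\Sigma_1$ and $\Sigma_2$, where $\Sigma_k=\Gamma\times(-k,k)$, are both comparable to $\|v\|_q$. Periodic extension is used in a similar way in [IR].

**Lemma 2.1.** *Let $2\le r\le q\le\infty$, $\frac1r-\frac1q\le\frac13$ and $(r,q)\ne(3,\infty)$. Then*
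$$\|v\|_q\lesssim\|v\|_{1,r},\tag{2.1}$$
$$\|v\|_q\lesssim\varepsilon^{\frac2q-\frac2r}\big(\|v\|_r+\varepsilon\|\nabla v\|_r\big).\tag{2.2}$$
*Moreover,*
$$\|v\|_r\lesssim\varepsilon\|\nabla v\|_r\qquad(v\in W_0^{1,r},\ 1\le r<\infty),\tag{2.3}$$
$$\|v\|_4^2\lesssim\|v\|_2\|v\|_{1,2}+\varepsilon\|\nabla v\|_2^2\qquad(v\in H^1).\tag{2.4}$$

*Proof.* For (2.1), apply Sobolev's inequality on $\Sigma_1$ to the even extension. Inequality (2.2) is Sobolev's inequality on $\varepsilon^{-1}\Omega$, which satisfies a uniform cone condition. Integration in $z$ gives (2.3).

For (2.4), let $\bar v(y)$ be the mean of $v$ in $z$. Ladyzhenskaya's inequality on $\Gamma$ gives $\|\bar v\|_4^2\lesssim\|v\|_2\|v\|_{1,2}$. Also $\|v-\bar v\|_2\lesssim\varepsilon\|\nabla v\|_2$ and $\|\nabla\bar v\|_2\lesssim\|\nabla v\|_2$. So (2.2) gives $\|v-\bar v\|_4\lesssim\varepsilon^{1/2}\|\nabla v\|_2$. ∎

**Lemma 2.2.** *Let $2\le q<\infty$.*

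*(a) If $v\in W^{1,q}(\Omega)^3$ and $v\cdot N=0$ on $\partial\Omega$, then*
$$\|v\|_{1,q}\lesssim\|\operatorname{div}v\|_q+\|\operatorname{curl}v\|_q+\|v\|_q .$$

*(b) Let $\mathcal V=H^1$ or $H_0^1$. If $\varphi\in\mathcal V$ and $\int\nabla\varphi\cdot\nabla\psi=\int F\cdot\nabla\psi$ for all $\psi\in\mathcal V$, then $\|\nabla\varphi\|_q\lesssim\|F\|_q$.*

*(c) If $\varphi\in H_0^1$, then $\|\nabla\varphi\|_q\lesssim\varepsilon\|\Delta\varphi\|_q$.*

*Proof.* A star denotes an operator of the metric $\mathsf g_*$.

(a) In the coordinates $(y,z)$, the $z$-component of $v$ is $v\cdot N$, which has zero trace. Extend it oddly and the other components evenly. The extension is locally in $W^{1,q}$, and $|\operatorname{div}_*v|$ and $|\operatorname{curl}_*v|$ are even. The interior $L^q$ estimate for the div–curl system on the fixed sets $\Sigma_1\Subset\Sigma_2$ gives
$$
\begin{aligned}
\|v\|_{1,q}&\lesssim\|\operatorname{div}_*v\|_q+\|\operatorname{curl}_*v\|_q+\|v\|_q\\
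&\lesssim\|\operatorname{div}v\|_q+\|\operatorname{curl}v\|_q+\|v\|_q+\varepsilon\|\nabla v\|_q .
\end{aligned}
$$
Absorb the last term.

(b) Elliptic theory at fixed $\varepsilon$ gives $\nabla\varphi\in L^q$. The same weak identity holds in the metric $\mathsf g_*$, with a field $F'$ satisfying $|F'|\lesssim|F|+\varepsilon|\nabla\varphi|$. Extend $\varphi$ evenly if $\mathcal V=H^1$ and oddly otherwise. Give $F'$ the parity of $\nabla\varphi$. Then $\Delta_*\varphi=\operatorname{div}_*F'$ on $\Gamma\times\mathbb R$, and the interior estimate gives
$$\|\nabla\varphi\|_q\lesssim\|F\|_q+\varepsilon\|\nabla\varphi\|_q+\|\nabla\varphi\|_2 .$$
Since $\|\nabla\varphi\|_2\le\|F\|_2\lesssim\|F\|_q$, the claim follows.

(c) By (2.3) and the Hahn–Banach theorem, $\Delta\varphi=\operatorname{div}F$ with $\|F\|_q\lesssim\varepsilon\|\Delta\varphi\|_q$. Apply (b). ∎

## 3. The vorticity system

Call a solution on $[0,T]$ *regular* if $f$ is bounded and
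$$u\in W^{1,r}(0,T;L^r)\cap L^r(0,T;W^{2,r})\quad\text{for all }r<\infty .$$
Then $u\in C([0,T];C^1(\overline\Omega))$. In §§3–5, $u$ is regular.

Define
$$b=\frac{\gamma^0+\gamma^1}\varepsilon,\qquad\beta=\gamma^0-bz,\qquad L_0=2\Pi\,\nabla^2z,\qquad L_1=|N|\Pi,\qquad L=L_0+\beta L_1 .$$
The matrices $L_0,L_1$ are bounded in $C^2$. We have $0\le b\lesssim\varepsilon^{-1}$, $|\beta|+|L|\lesssim1$ and $|\nabla L|+|\nabla^2L|\lesssim\varepsilon^{-1}$. Put
$$\omega=\operatorname{curl}u,\qquad w=u\cdot N,\qquad\zeta=\omega\cdot N,\qquad\theta=\omega\times N-Lu .$$
Direct calculation gives
$$\omega\times N=(N\cdot\nabla)u-\nabla w+(\nabla^2z)u=2\mathbb D(u)N-2\nabla w+2(\nabla^2z)u.\tag{3.1}$$
On $\partial\Omega$ we have $w=0$, $\Pi\nabla w=0$ and $2\Pi\mathbb D(u)N=\beta|N|u$. Applying $\Pi$ to (3.1) shows that
$$\theta=0\quad\text{on }\partial\Omega .$$
In $\Omega$ we have $\theta\cdot N=0$ and
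$$\omega=|N|^{-2}\big(\zeta N+N\times(\theta+Lu)\big).\tag{3.2}$$

Set $U=|u|+|\nabla u|+\varepsilon^{-1}|w|$. Then $|\zeta|+|\theta|+|\nabla w|\lesssim U$. By (2.3), Lemma 2.2(a) and (3.2),
$$\|U\|_q\simeq\|u\|_{1,q}\lesssim\|\zeta\|_q+\|\theta\|_q+\|u\|_q\qquad(2\le q<\infty).\tag{3.3}$$
Since $\zeta=\operatorname{div}(u\times N)$ and $u\times N$ is tangent to $\partial\Omega$,
$$\int\zeta\psi=-\int(u\times N)\cdot\nabla\psi\qquad(\psi\in H^1).\tag{3.4}$$

Let $\mathcal L=\partial_t+u\cdot\nabla-\Delta$, understood in the weak form
$$\langle\mathcal Lv,\psi\rangle=\langle\partial_tv,\psi\rangle+\int(u\cdot\nabla v)\cdot\psi+\int\nabla v:\nabla\psi .$$

**Lemma 3.1.** *The following hold for a.e. $t$.*

*(i) For all $\psi\in H^1$,*
$$\langle\mathcal L\zeta,\psi\rangle+b\int|N|\zeta\psi=\int(F_1-w\omega)\cdot\nabla\psi+b\int F_0\psi,$$
*where $|F_0|\lesssim|u|$ and $|F_1|\lesssim U+|f|$.*

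*(ii) In $H^{-1}$,*
$$\mathcal L\theta=S+L\nabla\pi_1+R_0+\operatorname{div}R_1,\tag{3.5}$$
*where*
$$S=(\omega\cdot\nabla u)\times N+\omega\times(u\cdot\nabla N)-(u\cdot\nabla L_0+\beta\,u\cdot\nabla L_1)u+bwL_1u.\tag{3.6}$$
*These terms satisfy*
$$|S|\lesssim U(|\omega|+|u|),\qquad|S|\lesssim U(|\theta|+|\nabla w|+|u|),\tag{3.7}$$
$$\varepsilon\|R_0\|_p+\|R_1\|_p\lesssim\|U\|_p+\|f\|_p,\qquad\|\nabla\pi_1\|_p\lesssim\||u|U\|_p .\tag{3.8}$$
*If $p>4$, then also $\|\nabla\pi_1\|_{1,p/2}\lesssim\|U\|_p^2$.*

*(iii) We have $\Delta w=-\operatorname{div}\theta+O(U)$. Moreover $w=w_1+w_2$, where for $2\le q<\infty$*
$$\|\nabla w_1\|_q\lesssim\|\theta\|_q,\qquad\|\nabla w_2\|_q\lesssim\min\{\|u\|_q,\ \varepsilon\|U\|_q\}.$$

*Proof.* (i) Differentiate (3.4) in time and insert
$$\partial_tu=u\times\omega-\operatorname{curl}\omega+f-\nabla(\pi+|u|^2/2).$$
The gradient contributes nothing, because its cross product with $N$ is divergence free and tangent to $\partial\Omega$. Use the identities
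$$(u\times\omega)\times N=w\omega-\zeta u,$$
$$(\operatorname{curl}\omega)\times N=-\nabla\zeta+\operatorname{curl}(\omega\times N)+2(\nabla^2z)\omega-(\Delta z)\omega .$$
They give
$$\langle\mathcal L\zeta,\psi\rangle=\int\big(-w\omega+\operatorname{curl}\theta+\operatorname{curl}(Lu)+O(U+|f|)\big)\cdot\nabla\psi .$$
The term with $\operatorname{curl}\theta$ vanishes since $\theta\in H_0^1$. Finally, $\operatorname{curl}(Lu)=b|N|\,u\times N+O(U)$, and
$$\int|N|(u\times N)\cdot\nabla\psi=-\int\big(|N|\zeta+O(|u|)\big)\psi .$$

(ii) In distributions, $\mathcal L\omega=\omega\cdot\nabla u+\operatorname{curl}f$ and $\mathcal Lu=f-\nabla\pi$. The product rule gives, with summation over $k$,
$$
\begin{aligned}
\mathcal L\theta=S+L\nabla\pi+\big[&(\operatorname{curl}f)\times N-2\partial_k(\omega\times\partial_kN)+\omega\times\Delta N\\
&-Lf+2\partial_kL\,\partial_ku+(\Delta L)u\big].
\end{aligned}
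$$
The bracket has the form $\operatorname{div}O(U+|f|)+O(\varepsilon^{-1}U+|f|)$.

The first bound in (3.7) follows from $b|w|\lesssim U$. For the second, (3.2) gives
$$|\omega\cdot\nabla u|\lesssim|\zeta||(N\cdot\nabla)u|+U(|\theta|+|u|),$$
and (3.1) gives $|(N\cdot\nabla)u|\lesssim|\theta|+|\nabla w|+|u|$.

Let $Q$ be the $L^2$ projection onto gradients. It is uniformly bounded on $L^q$ for $2\le q<\infty$ by Lemma 2.2(b). Write $\nabla\pi=\nabla\pi_1+\nabla\pi_2$, where
$$\nabla\pi_1=-Q(u\cdot\nabla u),\qquad\nabla\pi_2=Q(f-\operatorname{curl}\omega).$$
This gives the bound for $\nabla\pi_1$ in (3.8). By (3.2), the field $\omega-|N|^{-2}N\times Lu$ is normal on $\partial\Omega$, so its curl is orthogonal to gradients. Hence, as in [H, M],
$$\|\nabla\pi_2\|_p\lesssim\|f\|_p+\|\operatorname{curl}(|N|^{-2}N\times Lu)\|_p\lesssim\|f\|_p+\varepsilon^{-1}\|U\|_p .$$
We include $L\nabla\pi_2$ in $R_0$.

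For $p>4$, consider $v=\nabla\pi_1-|N|^{-2}\big(u\cdot(\nabla^2z)u\big)N$. It lies in $W^{1,p/2}$ by Neumann regularity at fixed $\varepsilon$. On $\partial\Omega$,
$$N\cdot\nabla\pi_1=-N\cdot(u\cdot\nabla u)=u\cdot(\nabla^2z)u,$$
so $v\cdot N=0$ there. Since $\Delta\pi_1=-\partial_iu_k\partial_ku_i$, we have $|\operatorname{div}v|+|\operatorname{curl}v|\lesssim U^2$. The bound for $Q$ gives $\|v\|_{p/2}\lesssim\|U\|_p^2$. Lemma 2.2(a) now gives the last claim.

(iii) We have $N\cdot\Delta u=-\operatorname{div}(\omega\times N)$. Together with $\operatorname{div}u=0$, this gives
$$\Delta w=-\operatorname{div}\theta+\operatorname{div}(L_2u),\qquad L_2=2\nabla^2z-(\Delta z)I-L .$$
Here $|L_2|\lesssim1$. Also $\operatorname{div}(L_2u)=O(U)$, because $\nabla\beta\cdot L_1u=0$. Let $w_1,w_2\in H_0^1$ solve the Poisson equations with these two source terms, and apply Lemma 2.2(b) and (c). ∎

## 4. The a priori estimate

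**Proposition 4.1.** *There are $\varepsilon_0,\delta_0,\lambda\in(0,1)$ with the following property. Let $\varepsilon\le\varepsilon_0$, let $u$ be regular on $[0,T]$, and let $B>0$ satisfy*
$$\delta:=\varepsilon^{2-\frac2p}B\le\delta_0,\qquad\sup_{[0,T]}\|u\|_{1,p}\le B,$$
$$\|u(0)\|_{1,p}+\sup_{[0,T]}\|u\|_2+\sup_{t\ge0}\Big(\int_t^{t+1}\|f\|_p^2\,dt'\Big)^{1/2}\le\lambda B.\tag{4.1}$$
*Then $\sup_{[0,T]}\|u\|_{1,p}\le B/2$.*

Implied constants below do not depend on $B,\delta,\lambda$ or $T$.

### Tangential differences

Let $X_j=N\times e_j$ for $j=1,2,3$, where $(e_j)$ is the standard basis. These fields are divergence free, tangent to the level sets of $z$, and bounded in $C^3$. They satisfy
$$\sum_jX_j\otimes X_j=|N|^2\Pi.\tag{4.2}$$
Their flows $\Phi_{j,s}$ preserve $\overline\Omega$, the volume, and $z$. For $0<s<\varepsilon$ put
$$\chi_{j,s}=\theta\circ\Phi_{j,s}-\theta .$$
We regard $\chi=(\chi_{j,s})$ as one Hilbert-space-valued function on $\Omega$, with
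$$|\chi|^2=\sum_j\frac1\varepsilon\int_0^\varepsilon|\chi_{j,s}|^2\,ds .$$
It vanishes on $\partial\Omega$, and $\|\chi\|_p\lesssim\|\theta\|_p$ by Jensen's inequality.

### The functional

Let $\mu=\varepsilon^{1-1/p}$ and
$$\Xi=(B,\Xi'),\qquad\Xi'=\begin{cases}\zeta,&2\le p\le4,\\(\zeta,\mu\theta,\chi),&p>4,\end{cases}\qquad|\Xi|^2=B^2+|\Xi'|^2 .$$
Define the weights
$$\rho=|\Xi|^{\frac p2-1},\qquad\phi=|\Xi|^{\frac p2}+|\theta|^{\frac p2}+|u|^{\frac p2},$$
and the quantities
$$Y=\int\big(|\Xi|^p-B^p+|\theta|^p\big),\qquad D=\int\big(\rho^2|\nabla\Xi|^2+|\theta|^{p-2}|\nabla\theta|^2\big),$$
$$E=D+B^p,\qquad Z=\int\rho^2\zeta^2,\qquad G=B^{\frac p2-1}\big(\|U\|_p+\|f\|_p\big).$$

We have $\|\Xi'\|_p\lesssim\|U\|_p\lesssim B$. Hölder's inequality gives, for any $m\in L^p$,
$$\|\rho m\|_2\lesssim B^{\frac p2-1}\|m\|_p.\tag{4.3}$$
By (3.2), Young's inequality and the definitions,
$$\rho\,(|\omega|+|\theta|+|u|+B)\lesssim\phi,\qquad\|\phi\|_2\lesssim B^{p/2},\qquad\|\phi\|_{1,2}\lesssim\sqrt E.\tag{4.4}$$

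Write $[v]=\varepsilon^{-1}\|v\|_2+\|\nabla v\|_2$. Since $|\nabla(\rho\,\Xi)|\lesssim\rho|\nabla\Xi|$, inequality (2.3) gives
$$\big[|\theta|^{p/2}\big]\lesssim\sqrt D,\qquad\text{and for }p>4,\quad[\rho\mu\theta]+[\rho\chi]\lesssim\sqrt D.\tag{4.5}$$
In particular, $\|\theta\|_p^p\lesssim\varepsilon^2D$. From $|\Xi'|^p\le|\Xi|^p-B^p\le\frac p2\rho^2|\Xi'|^2$ we obtain
$$\|\zeta\|_p^p+\|\theta\|_p^p\le Y,\qquad Y\lesssim B^{p-2}\|U\|_p^2,\qquad Y\lesssim Z+\varepsilon^2D.\tag{4.6}$$

Now put
$$I_\zeta=\langle\mathcal L\zeta,\rho^2\zeta\rangle,\qquad I_\theta=\langle\mathcal L\theta,|\theta|^{p-2}\theta\rangle,$$
$$I_\mu=\mu^2\langle\mathcal L\theta,\rho^2\theta\rangle,\qquad I_\chi=\sum_j\frac1\varepsilon\int_0^\varepsilon\langle\mathcal L\chi_{j,s},\rho^2\chi_{j,s}\rangle\,ds .$$
For $p\le4$, set $I_\mu=I_\chi=0$ instead.

The functions $\zeta,\theta,\chi$ are bounded and lie in $L^2_tH^1$. By (3.4), $\partial_t\zeta\in L^2_t(H^1)'$. The functions $\theta,\chi$ have zero trace and time derivatives in $L^2_tH^{-1}$. Mollification in time therefore justifies the chain rule for $Y$. The transport terms integrate to zero, and $\nabla\Xi:\nabla(\rho^2\Xi)\ge\rho^2|\nabla\Xi|^2$, with the analogous inequality for $\theta$. Hence
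$$\tfrac1pY'+D\le I_\zeta+I_\theta+I_\mu+I_\chi.\tag{4.7}$$

The next lemma is proved in §5.

**Lemma 4.2.** *For a.e. $t$:*

*(a) $|I_\theta|\lesssim\delta E+G\sqrt E$.*

*(b) $\|\phi w\|_2\lesssim\delta\sqrt E$.*

*(c) $|I_\mu|+|I_\chi|\lesssim(\delta+\varepsilon^{1/p})E+G\sqrt E$.*

*Proof of Proposition 4.1.* Take $\psi=\rho^2\zeta$ in Lemma 3.1(i). Then $|\nabla\psi|\lesssim\rho^2|\nabla\Xi|$. By (4.3), (4.4) and Young's inequality, there is $c_1>0$ such that
$$I_\zeta+c_1bZ\lesssim(G+\|\phi w\|_2)\sqrt D+bB^{p-2}\|u\|_p^2 .$$
With Lemma 4.2 and (4.7), this gives
$$\tfrac1pY'+D+c_1bZ\lesssim(\delta+\varepsilon^{1/p})E+G\sqrt E+bB^{p-2}\|u\|_p^2.\tag{4.8}$$

Let $\alpha=4/(3p-2)$ and $\sigma=\delta+\varepsilon^{1/p}+\lambda^{\alpha/p}$. We may assume $\sigma\le1$. Interpolation, (2.1) and (4.1) give
$$\|u\|_p\le\|u\|_2^\alpha\|u\|_{3p}^{1-\alpha}\lesssim\lambda^\alpha B\le\sigma^pB .$$
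Taking $\psi=|\zeta|^{p-2}\zeta$ in (3.4), we get
$$\|\zeta\|_p^p\lesssim\|\rho\nabla\zeta\|_2\|\rho u\|_2\lesssim\sigma^pE .$$
Also $\|\theta\|_p^p\lesssim\varepsilon^2D\le\sigma^pE$. So (3.3) yields $\|U\|_p\lesssim\sigma E^{1/p}$, and hence $B^{p/2-1}\|U\|_p\lesssim\sigma\sqrt E$. Using $\lambda\le\sigma$, $b\lesssim\varepsilon^{-1}$ and (4.6), we deduce
$$G\sqrt E\lesssim\sigma E+\lambda^{-1}B^{p-2}\|f\|_p^2,\qquad(1+b)Y\lesssim bZ+\sigma E .$$
Thus (4.8) becomes
$$\tfrac1pY'+c_2(1+b)Y+D\le C_1\sigma\big(D+(1+b)B^p\big)+C_1\lambda^{-1}B^{p-2}\|f\|_p^2$$
with constants $c_2,C_1>0$.

If $C_1\sigma\le1$, we may drop $D$ from both sides. By (4.6) and (4.1), $Y(0)\lesssim\lambda^2B^p$. Gronwall's inequality and (4.1) give
$$Y(t)\lesssim(\lambda^2+\sigma+\lambda)B^p\lesssim\sigma B^p .$$
By (3.3) and (4.6), $\|u(t)\|_{1,p}^p\le C_2\sigma B^p$. Choose $\varepsilon_0,\delta_0,\lambda$ so small that $\sigma\le\min\{1,C_1^{-1},2^{-p}C_2^{-1}\}$. ∎

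## 5. Proof of Lemma 4.2

### 5.1. Part (a)

By (3.8) and (4.5), the terms $R_0$ and $\operatorname{div}R_1$ in (3.5) contribute $O(G\sqrt E)$. For $S$ we use the second bound in (3.7) and the splitting $w=w_1+w_2$.

Let $r=p^2/(p-1)$. Applying (2.2) to $|\theta|^{p/2}$ gives $\|\theta\|_r^p\lesssim\varepsilon^{2-2/p}D$. Hence
$$\int|\theta|^{p-1}U(|\theta|+|\nabla w_1|)\lesssim\|U\|_p\|\theta\|_r^p\lesssim\delta D .$$

By (3.3), (2.1) and (4.4), $\|U\|_{3p}\lesssim\|\phi\|_6^{2/p}\lesssim E^{1/p}$. The remaining terms therefore satisfy
$$
\begin{aligned}
\int|\theta|^{p-1}\big(U|u|+U|\nabla w_2|+|\nabla\pi_1|\big)&\lesssim\|\theta\|_p^{p-1}\|U\|_{3p}\|u\|_{3p/2}\\
&\lesssim(\varepsilon^2E)^{1-\frac1p}E^{\frac1p}B=\delta E .
\end{aligned}
$$

### 5.2. Part (b) for $2\le p\le4$

By (2.2) and (2.3), $\|w\|_4\lesssim\varepsilon^{3/2-2/p}\|\nabla w\|_p$. We have $\|\nabla w\|_p\lesssim B$. Lemma 3.1(iii) also gives
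$$\|\nabla w\|_p^p\lesssim\|\theta\|_p^p+\varepsilon^pB^p\lesssim\varepsilon^2E .$$
Since $p\le4$, we obtain both
$$\varepsilon\|w\|_4^2\lesssim\delta^2\qquad\text{and}\qquad\|w\|_4^2\lesssim\varepsilon^{3-\frac4p}B^{2-\frac p2}\,\varepsilon\sqrt E=\delta^2B^{-\frac p2}\sqrt E .$$
By (2.4) and (4.4),
$$\|\phi w\|_2^2\le\|w\|_4^2\|\phi\|_4^2\lesssim\|w\|_4^2\big(B^{p/2}\sqrt E+\varepsilon E\big)\lesssim\delta^2E .$$

### 5.3. Part (b) for $p>4$

For the rest of §5, $p>4$. By (2.1)–(2.3),
$$\|u\|_\infty\lesssim B,\qquad\|w\|_\infty\lesssim\varepsilon^{1-\frac2p}B=\delta/\varepsilon.\tag{5.1}$$
In particular, $\phi\simeq\rho|\Xi|+|\theta|^{p/2}$. If $\|m\|_p\lesssim B$, then Hölder's inequality with (2.2) and (2.1) gives
$$\|mv\|_2\lesssim\frac\delta\varepsilon[v],\qquad\|m\phi\|_2\lesssim B\sqrt E\le\frac\delta{\varepsilon^2}\sqrt E.\tag{5.2}$$
Since $\phi|\chi|\lesssim|\Xi||\rho\chi|+|\chi||\theta|^{p/2}$, it follows from (5.2) and (4.5) that
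$$\|\phi\chi\|_2\lesssim\frac\delta\varepsilon\sqrt E.\tag{5.3}$$

We next express tangential derivatives of $\theta$ through $\chi$. A vector field commutes with its own flow, so
$$X_j\cdot\nabla\theta=\partial_s\chi_{j,s}-X_j\cdot\nabla\chi_{j,s}.$$
Multiply by $2(\varepsilon-s)/\varepsilon^2$, integrate over $0<s<\varepsilon$, and use $\chi_{j,0}=0$. This gives
$$X_j\cdot\nabla\theta=\varepsilon^{-1}\xi_j-X_j\cdot\nabla\eta_j,\tag{5.4}$$
where
$$\xi_j=\frac2\varepsilon\int_0^\varepsilon\chi_{j,s}\,ds,\qquad\eta_j=\frac2{\varepsilon^2}\int_0^\varepsilon(\varepsilon-s)\chi_{j,s}\,ds .$$
Pointwise, $|\xi_j|+|\eta_j|\lesssim|\chi|$ and $|\nabla\eta_j|\lesssim|\nabla\chi|$.

By (4.2) and $\theta\cdot N=0$,
$$\operatorname{div}\theta=|N|^{-2}\sum_jX_j\cdot(X_j\cdot\nabla\theta)+O(|\theta|).$$
So Lemma 3.1(iii) and (5.4) give
$$\Delta w=\operatorname{div}O(|\chi|)+O(\varepsilon^{-1}|\chi|+U).$$
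Test this with $\phi^2w$, and use $|\nabla(\phi w)|^2=\nabla w\cdot\nabla(\phi^2w)+w^2|\nabla\phi|^2$. We get
$$
\begin{aligned}
\|\nabla(\phi w)\|_2^2\lesssim{}&\|w\nabla\phi\|_2^2+\|\phi\chi\|_2\big(\|\nabla(\phi w)\|_2+\|w\nabla\phi\|_2\big)\\
&+\big(\varepsilon^{-1}\|\phi\chi\|_2+\|\phi U\|_2\big)\|\phi w\|_2 .
\end{aligned}
$$
By (2.3), $\|\phi w\|_2\lesssim\varepsilon\|\nabla(\phi w)\|_2$. Young's inequality and (5.1)–(5.3) then give
$$\|\nabla(\phi w)\|_2\lesssim\|w\nabla\phi\|_2+\|\phi\chi\|_2+\varepsilon\|\phi U\|_2\lesssim\frac\delta\varepsilon\sqrt E .$$
One more use of (2.3) proves (b).

### 5.4. The term $I_\mu$

By (3.7), (4.4) and (5.2),
$$\int\rho^2|\theta||S|\lesssim\int U\phi^2\lesssim BE .$$
By (3.8) and (5.1), $\|\nabla\pi_1\|_p\lesssim B^2$, so $\int\rho^2|\theta||\nabla\pi_1|\lesssim B^{p+1}\le BE$. Since $\mu^2B=\delta$, these two terms contribute $O(\delta E)$.

The terms $R_0,R_1$ contribute $O(G\sqrt E)$. This follows from (3.8), (4.3), (4.5) and the bound $|\nabla(\rho^2\mu\theta)|\lesssim\rho^2|\nabla\Xi|$.

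### 5.5. The term $I_\chi$

Fix $j$ and $s\in(0,\varepsilon)$. Write $\Phi=\Phi_{j,s}$ and $\chi_s=\chi_{j,s}$. For any function $m$, put $m^s=m\circ\Phi$ and $d_sm=m^s-m$.

The Jacobian matrix $J$ of $\Phi$ satisfies $|J-I|+|\nabla J|\lesssim\varepsilon$. We have $d_s\beta=0$, and $d_sm=O(\varepsilon)$ whenever $m$ is bounded in $C^1$. Integration along the flow gives
$$\|d_sm\|_r+\varepsilon\|\nabla d_sm\|_r\lesssim\varepsilon\|\nabla m\|_r .$$
Hence, for exponents as in (2.2),
$$[d_sm]\lesssim\|\nabla m\|_2,\qquad\|d_sm\|_q\lesssim\varepsilon^{1+\frac2q-\frac2r}\|\nabla m\|_r.\tag{5.5}$$

Put $k=\rho\chi_s$, $\psi=\rho^2\chi_s$, and
$$E_s=E+\int\rho^2\Big(|\nabla\chi_s|^2+\frac{|\chi_s|^2}{|\Xi|^2}|\nabla\Xi|^2\Big).$$
Then $\sum_j\varepsilon^{-1}\int_0^\varepsilon E_s\,ds\lesssim E$. By (2.3),
$$[k]+\|\rho^{-1}\nabla\psi\|_2\lesssim\sqrt{E_s}.\tag{5.6}$$
It therefore suffices to prove
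$$|\langle\mathcal L\chi_s,\psi\rangle|\lesssim(\delta+\varepsilon^{1/p})E_s+G\sqrt{E_s}.\tag{5.7}$$

**Step 1: differences of the vorticity.** Let $W=U+U^s+\varepsilon^{-1}|d_su|$. Then $\|W\|_p\lesssim B$. Clearly $|d_s\omega|\lesssim W$, and (3.2) gives
$$|d_s\omega|\lesssim|d_s\zeta|+|\chi_s|+\varepsilon W .$$
For vectors $x,x'$ in a Hilbert space and $a\ge0$,
$$(|x'|^ax'-|x|^ax)\cdot(x'-x)=\tfrac12(|x'|^a+|x|^a)|x'-x|^2+\tfrac12(|x'|^a-|x|^a)(|x'|^2-|x|^2).$$
The last term is nonnegative, so $|x|^a|x'-x|\le2\big||x'|^ax'-|x|^ax\big|$.

With $V=\rho\,\Xi$, this gives $\rho|d_s\zeta|\le2|d_sV|$. Also $[d_sV]\lesssim\sqrt D$ by (5.5). Therefore
$$\rho|d_s\omega|\lesssim|d_sV|+|k|+\varepsilon\rho W,$$
$$\phi|d_s\omega|\lesssim|\Xi|\big(|d_sV|+|k|\big)+\varepsilon W\phi+W|\theta|^{p/2}.$$
By (4.3), (4.5), (5.2) and (5.6),
$$\|\rho\,d_s\omega\|_2\lesssim\varepsilon\sqrt{E_s},\qquad\|\phi\,d_s\omega\|_2\lesssim\frac\delta\varepsilon\sqrt{E_s}.\tag{5.8}$$

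**Step 2: differences of the velocity.** Let $v=J^{-1}u^s-u$. Since $\Phi$ preserves volume and $z$, we have $\operatorname{div}v=0$ and $v\cdot N=d_sw$. In particular, $v$ is tangent to $\partial\Omega$. By (5.1), (5.5) and the bounds on $J$,
$$\|v\|_\infty\lesssim\delta/\varepsilon,\qquad\nabla v=d_s(\nabla u)+O(\varepsilon W),\qquad\operatorname{curl}v=d_s\omega+O(\varepsilon W).$$
Apply Lemma 2.2(a) with $q=2$ to $\phi v$. Using (5.2) and (5.8), we get
$$\|\phi v\|_{1,2}+\|\phi\nabla v\|_2\lesssim\|v\|_\infty\|\phi\|_{1,2}+\|\phi\,d_s\omega\|_2+\varepsilon\|W\phi\|_2\lesssim\frac\delta\varepsilon\sqrt{E_s}.$$
Let $h=v-\Pi v=|N|^{-2}(d_sw)N$. It vanishes on $\partial\Omega$, so (2.3) applies to $\phi h$. Consequently,
$$\|\phi\,d_s(\nabla u)\|_2+\|\phi\nabla h\|_2+\varepsilon^{-1}\|\phi h\|_2\lesssim\frac\delta\varepsilon\sqrt{E_s}.\tag{5.9}$$

**Step 3: the equation for $\chi_s$.** Test (3.5) with $\psi\circ\Phi^{-1}$, change variables, and subtract (3.5) tested with $\psi$. This gives
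$$
\begin{aligned}
\langle\mathcal L\chi_s,\psi\rangle={}&\int\big(d_sS+d_s(L\nabla\pi_1)-v\cdot\nabla(\theta^s)+d_sR_0\big)\cdot\psi\\
&+\int O\big(\varepsilon|\nabla(\theta^s)|+|R_1|+|R_1^s|\big)|\nabla\psi| .
\end{aligned}
$$
We estimate each term. By (5.6), $\|k\|_2\lesssim\varepsilon\sqrt{E_s}$, so
$$\|\rho m\|_2\lesssim\frac\delta\varepsilon\sqrt{E_s}\quad\Longrightarrow\quad\int|m||\psi|\lesssim\delta E_s.\tag{5.10}$$

*The remainders.* By (3.8), (4.3) and (5.6), the terms containing $R_0$ and $R_1$ are $O(G\sqrt{E_s})$.

*The diffusion commutator.* We have $\theta^s=\theta+\chi_s$, and $\mu\theta$ is a component of $\Xi$. Hence
$$\varepsilon\int|\nabla(\theta^s)||\nabla\psi|\lesssim\varepsilon(\mu^{-1}+1)E_s\lesssim\varepsilon^{1/p}E_s .$$

*The pressure.* We have $d_s(L\nabla\pi_1)=d_s(L_0\nabla\pi_1)+\beta\,d_s(L_1\nabla\pi_1)$. By (5.5) with $(r,q)=(p/2,p)$ and Lemma 3.1(ii),
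$$\|d_s(L\nabla\pi_1)\|_p\lesssim\varepsilon^{1-\frac2p}\|\nabla\pi_1\|_{1,p/2}\lesssim\frac\delta\varepsilon B .$$
So (4.3) and (5.10) apply.

*The term $d_sS$.* Expand the differences of the products in (3.6). The first three summands give
$$O\big(|\omega||d_s(\nabla u)|+W|d_s\omega|+\varepsilon W(|\omega|+B)\big).$$
By (5.1), the last summand gives
$$O\big(bB|d_sw|+b|w|\,\varepsilon W\big)=O\big(\varepsilon^{-1}B|h|+\delta\varepsilon^{-1}W\big).$$
Thus, by (4.4),
$$\rho|d_sS|\lesssim\phi|d_s(\nabla u)|+\varepsilon W\phi+\varepsilon^{-1}\phi|h|+\frac\delta\varepsilon\rho W+W\rho|d_s\omega| .$$
The first four terms have $L^2$ norm $O(\delta\varepsilon^{-1}\sqrt{E_s})$ by (5.9), (5.2) and (4.3). They are covered by (5.10). By (5.2), (5.6) and (5.8), the fifth contributes at most a constant times
$$\|Wk\|_2\|\rho\,d_s\omega\|_2\lesssim\delta E_s .$$

*The transport commutator.* Write
$$v\cdot\nabla(\theta^s)=\big(v\cdot\nabla\chi_s+\Pi v\cdot\nabla\theta\big)+h\cdot\nabla\theta .$$
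By (4.2) and (5.4), the expression in parentheses is bounded by a constant times
$$\frac\delta\varepsilon\big(|\nabla\chi_s|+|\nabla\chi|+\varepsilon^{-1}|\chi|\big).$$
By (4.5), it is covered by (5.10). In the last term we integrate by parts and use $\rho|\theta|\lesssim\phi$, (5.6) and (5.9):
$$\Big|\int(h\cdot\nabla\theta)\cdot\psi\Big|\lesssim\|\phi\operatorname{div}h\|_2\|k\|_2+\|\phi h\|_2\|\rho^{-1}\nabla\psi\|_2\lesssim\delta E_s .$$

This proves (5.7) and completes the proof of Lemma 4.2. ∎

## 6. Proof of the theorems

### Facts at fixed $\varepsilon$

Constants in this subsection may depend on $\varepsilon$.

We use the classical $H^1$ theory; see [Be] for Navier's condition. For $u_0\in H^1\cap L^2_\sigma$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$, there is a unique maximal strong solution. A bound in $L^\infty(0,T;H^1)$ implies a bound in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and continuation past $T$.

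Let $\mathcal X$ be the set of fields in $L^2_\sigma\cap\bigcap_{r<\infty}W^{2,r}$ that satisfy the boundary conditions. We also use maximal regularity for the Stokes problem with Navier's condition ([AEG, Theorem 1.3], and [A] for zero friction). It states that, for an initial value in $\mathcal X$ and a force in $L^r(\Omega\times(0,T))$ with $2\le r<\infty$, the solution lies in $W^{1,r}(0,T;L^r)\cap L^r(0,T;W^{2,r})$.

**Regularity.** *If $u_0\in\mathcal X$ and $f$ is bounded, a strong solution on $[0,T]$ is regular.*

Parabolic embedding gives $u\in L^{10}_{t,x}$. If $u$ has maximal regularity with exponent $r<5$, then $\nabla u\in L^{5r/(5-r)}_{t,x}$. Hence $u\cdot\nabla u\in L^q_{t,x}$ with $\frac1q=\frac1r-\frac1{10}$. Iteration from $r=2$ reaches $r=5$, and then every finite exponent.

**Density.** *The set $\mathcal X$ is dense in $W^{1,p}\cap L^2_\sigma$.*

Helmholtz projections $v$ of smooth fields are dense in this space. They lie in every $W^{3,r}$, since $\partial\Omega$ is $C^4$. The tangential field $2[\mathbb D(v)n_\varepsilon]_{\tan}+\gamma^iv$ is thus the trace of a field $m$ that lies in every $W^{2,r}$.

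Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and let $\varphi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Then $h_l=d\,\varphi(ld)\,m$ tends to $0$ in $W^{1,p}$ as $l\to\infty$, and $v+h_l$ satisfies the boundary conditions. The function $\operatorname{div}h_l$ has zero trace and zero mean. Remove it with Bogovskii's operator, which on mean-zero functions is bounded from $L^p$ to $W_0^{1,p}$ and from $W_0^{1,r}$ to $W_0^{2,r}$. This correction preserves the boundary conditions and tends to $0$ in $W^{1,p}$.

### Proof of Theorem 1

We may assume $\mathsf M>0$. First let $u_0\in\mathcal X$ and let $f$ be bounded. The energy identity is
$$\tfrac12\tfrac d{dt}\|u\|_{L^2}^2+a_\varepsilon(u)=(f,u)_{L^2}.$$
It gives $\|u(t)\|_2\le\|u_0\|_2+\int_0^\infty\|f\|_2\,dt$.

Under (C) we argue differently. Testing (1.1) with elements of $\mathcal R$ shows that the $L^2$ projection of $u$ onto $\mathcal R$ is constant in time. The orthogonal component $u^\perp$ therefore satisfies
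$$\tfrac d{dt}\|u^\perp\|_2^2+\kappa\|u^\perp\|_2^2\le\kappa^{-1}\|f\|_2^2 .$$

In either case, the left side of (4.1) is at most $C_3\varepsilon^{-1/p}\mathsf M$ on the whole interval of existence. Take
$$B=C_3\lambda^{-1}\varepsilon^{-1/p}\mathsf M .$$
Then $\delta=C_3\lambda^{-1}\varepsilon^{2-3/p}\mathsf M$, which is at most $\delta_0$ if $\mathsf M\le2c\,\varepsilon^{3/p-2}$ with $c=\lambda\delta_0/(2C_3)$.

The function $\|u(t)\|_{1,p}$ is continuous and starts below $B$. By Proposition 4.1 it cannot reach $B$. So the solution is global, and $\|u(t)\|_{W^{1,p}(\Omega_\varepsilon)}\le C\mathsf M$.

For general data with $\mathsf M\le c\,\varepsilon^{3/p-2}$, fix $T<\infty$. Approximate $u_0$ in $W^{1,p}$ by elements of $\mathcal X$. Approximate $f\mathbf 1_{[0,T]}$ in $L^2(0,T;L^p)$ by bounded forces that vanish for $t>T$. Under (C), subtract from these forces their projections onto $\mathcal R$, which are bounded and tend to zero. The sizes of the approximating data satisfy $\limsup_l\mathsf M_l\le\mathsf M$.

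The first part of the proof applies for large $l$. The corresponding solutions are bounded in $L^\infty(0,T;W^{1,p})$, and hence in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$. By the Aubin–Lions lemma, a subsequence converges to the strong solution with data $(u_0,f)$ on $[0,T]$. The bound passes to the limit by weak lower semicontinuity. Since $T$ is arbitrary, the theorem follows. ∎

### Proof of Theorem 3

We use the following theorem of [O], in the form stated in [LR, Corollary 1.3].

> There are $f^*\in C_c^\infty(\mathbb R^3\times(0,\infty))$ and a smooth solution $(u^*,\pi^*)$ of the Navier–Stokes equations on $\mathbb R^3\times[0,1)$, with viscosity $1$ and force $f^*$, such that $u^*(0)=0$, the supports of $u^*(t)$ and $\pi^*(t)$ lie in a fixed ball, and $\|u^*(t)\|_{L^\infty}\to\infty$ as $t\to1$.

The domain $\Omega_\varepsilon$ contains a ball of radius comparable to $\varepsilon$, with some centre $x_0$. Take $\ell=c_*\varepsilon$ with $c_*$ small, fix $t_1\in[0,1)$, and put $T_*=(1-t_1)\ell^2$. For $t<T_*$ define
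$$u(x,t)=\ell^{-1}u^*\Big(\frac{x-x_0}\ell,\,t_1+\frac t{\ell^2}\Big),\qquad f(x,t)=\ell^{-3}f^*\Big(\frac{x-x_0}\ell,\,t_1+\frac t{\ell^2}\Big).$$
Set $f=0$ for $t\ge T_*$.

The field $u$ vanishes near $\partial\Omega_\varepsilon$, so it solves (1.1) on $[0,T_*)$ for any friction coefficients. Moreover $u(0)\in\mathcal X$ and $f$ is bounded. A global strong solution with these data would be regular, hence bounded on $[0,T_*]$, and would coincide with $u$ before $T_*$. This is impossible.

By scaling, $\|u(0)\|_{W^{1,p}}\le C(t_1)\varepsilon^{3/p-2}$. The two force terms in (1.3) are at most
$$C(1-t_1)^{1/2}\varepsilon^{\frac3p-2}\qquad\text{and}\qquad C(1-t_1)\varepsilon^{\frac1p}\le C(1-t_1)\varepsilon^{\frac3p-2}.$$
Taking $t_1=0$ gives the first alternative. Taking $t_1$ close to $1$ gives the second. ∎
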